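\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\oct}{\mathrm{oct}}
\newcommand{\tB}{\tilde B}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{TheoremIntro}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\title{Singular cluster varieties in higher Teichm\"uller theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

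\begin{document}

\begin{abstract}
Lam and Speyer proved the curious Lefschetz property for full rank cluster varieties with the Louise property, and asked whether the cluster algebras of $G$-local systems on a surface are Louise when $G\neq\SL_2$. We show that punctures make the answer negative. For every simple group of rank at least two and every surface containing a once-punctured digon, the cluster variety is singular for all full rank coefficients. We identify the smallest example with an open subset of the minimal nilpotent orbit closure of $\mathfrak{so}_8$, and show that its weight polynomial is not palindromic. So the curious Lefschetz property fails for a finitely generated cluster algebra of really full rank which equals its upper cluster algebra. Outside types $B_2$ and $G_2$, the same singularity occurs for all of these surfaces, and it rules out crepant resolutions.
\end{abstract}

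\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a simply connected simple complex group and let $\Sigma$ be a connected marked surface. The moduli space of decorated $G$-local systems on $\Sigma$ has a cluster structure, due to Fock and Goncharov \cite{FG} for $\SL_n$ and to Goncharov and Shen \cite{GS} in general. In their study of the cohomology of cluster varieties, Lam and Speyer \cite[Section 1.5.2]{LS} observed that their theory covers most surfaces when $G=\SL_2$, and left open what happens for other groups. The purpose of this article is to show that, in higher rank, a puncture destroys the hypothesis of their main theorem and can destroy its conclusion as well.

We write $A$ for a cluster algebra of geometric type over $\CC$, with its frozen variables inverted, $U$ for the upper cluster algebra, and $\cA=\Spec A$ for the cluster variety. An extended exchange matrix $\tB$ with $n$ columns has \emph{full rank} if its rows span $\QQ^n$, and \emph{really full rank} if they span $\ZZ^n$. Principal coefficients always give really full rank.

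\subsection{Punctures and the Louise property}

The \emph{Louise property} \cite[Section 4.2]{LS} is a recursive condition on the mutable part of $\tB$. It implies that $A$ is \emph{locally acyclic}, and Muller \cite[Theorem 7.7]{Mul} showed that locally acyclic cluster varieties of full rank are smooth. For $G=\SL_2$, any surface with at least two marked points on its boundary is locally acyclic, however many punctures it has \cite[Theorem 10.6]{Mul}.

We say that $\Sigma$ \emph{contains a punctured digon} if it has a triangulation without self-folded triangles in which some puncture has valence two. This holds whenever $\Sigma$ has a puncture and at least one other marked point, except for the once-punctured monogon and the twice-punctured sphere (Lemma~\ref{lem:digon}).

\begin{TheoremIntro}[proved in Section \ref{ssec:singular}]
Suppose that $G$ has rank at least two and that $\Sigma$ contains a punctured digon. For every choice of coefficients of full rank, the cluster algebra and the upper cluster algebra of $(G,\Sigma)$ each have a maximal ideal at which they are not regular. In particular, this cluster algebra is neither locally acyclic nor Louise.
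\end{TheoremIntro}

\subsection{Failure of the curious Lefschetz property}

The \emph{weight polynomial} of a complex variety $V$ is
\[
P(V;q)=\sum_{k,j}(-1)^k\dim\Gr^W_jH^k(V,\QQ)\,q^{j/2}.
\]
We define $P_c(V;q)$ in the same way from compactly supported cohomology. If $\cA$ is Louise, of full rank and of dimension $d$, then by \cite[Theorem 8.3]{LS} its cohomology is of mixed Tate type and
\[
\dim H^{k,(p,p)}(\cA)=\dim H^{k+d-2p,(d-p,d-p)}(\cA).
\]
This is the numerical form of the \emph{curious Lefschetz property} of Hausel and Rodriguez-Villegas \cite{HR}. It implies
\begin{equation}\label{eq:sym}
P(\cA;q)=(-q)^dP(\cA;q^{-1}).
\end{equation}

The smallest case of our first theorem is $G=\SL_3$ on the once-punctured digon, where the mutable quiver is an octahedron. Let $\cA_\oct$ be a cluster variety of really full rank for this quiver with four frozen variables, which is the least possible number. It is unique up to isomorphism.

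\begin{TheoremIntro}[proved in Sections \ref{ssec:identify} and \ref{ssec:weights}]
The cluster algebra of $\cA_\oct$ equals its upper cluster algebra. The variety $\cA_\oct$ is isomorphic to a Zariski open neighborhood of $0$ in the closure of the minimal nilpotent orbit of $\mathfrak{so}_8$. Both $P(\cA_\oct;q)$ and $P_c(\cA_\oct;q)$ are equal to
\[
q^{10}-4q^9+9q^8-8q^7+2q^6+4q^5+q^4-8q^3+7q^2-4q+1.
\]
Hence \eqref{eq:sym} fails, and $\cA_\oct$ does not have the curious Lefschetz property for any class.
\end{TheoremIntro}

The octahedron is also the $\SL_2$ quiver of the four-punctured sphere, and it has a maximal green sequence \cite{ACC}. Thus finite generation, really full rank, a maximal green sequence and the equality $A=U$ are together not enough for the theorem of Lam and Speyer. Example~\ref{ex:infinite} gives counterexamples of infinite mutation type.

\subsection{Crepant resolutions}

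One might hope to recover a smooth theory by resolving the singularities. This cannot be done crepantly.

\begin{TheoremIntro}[proved in Section \ref{ssec:crepant}]
Suppose that $G$ has rank at least two and is not of type $B_2$ or $G_2$, that $\Sigma$ contains a punctured digon, and that the coefficients have really full rank. Then $\Spec U$ has an open subset isomorphic to the product of $\cA_\oct$ with a torus. This open subset is not rationally smooth and has no crepant resolution.
\end{TheoremIntro}

\subsection{Related work}

The curious Lefschetz theorem has been extended to sink-recurrent cluster varieties; see \cite{Hla,LL}. For surfaces without punctures, Ishibashi, Oya and Shen \cite{IOS} prove $A=U$ when there are at least two marked points and $G$ has a minuscule representation. Hu and Shende \cite{HS} show that the $\SL_n$ quivers of unpunctured surfaces are \emph{sub-peelable}, and prove smoothness and homological mirror symmetry for full rank sub-peelable seeds. By our first theorem, the quivers considered here are not sub-peelable, so their assumption on punctures cannot be dropped.

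Singular cluster varieties are familiar when $\tB$ does not have full rank \cite{BMRS,BFMS}. In the locally acyclic case those singularities disappear on passing to principal coefficients, and ours do not. Muller \cite{Mul} already showed that the $\SL_2$ cluster algebras of closed surfaces are not locally acyclic. The appearance of $\mathfrak{so}_8$ agrees with the known description of the affine closure of the cotangent bundle of the basic affine space of $\SL_3$; see \cite{Jia}.

\subsection{What is not proved}

Our results mark a limit of the theorem of Lam and Speyer, and we do not prove a general replacement for it. For $\cA_\oct$, the symmetry \eqref{eq:sym} is restored by intersection cohomology and also by the stringy $E$-function (Proposition~\ref{prop:stringy}), but we check this only in that example. We do not compute the cohomology for larger punctured surfaces. We also do not decide the Louise property for surfaces without a punctured digon.

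\subsection{Outline}

Section~\ref{sec:cluster} collects three lemmas on cluster algebras. In Section~\ref{sec:cylinder}, we map the basic affine space of $G$ into the cluster variety and find a singular point. In Section~\ref{sec:oct}, we identify $\cA_\oct$. In Section~\ref{sec:count}, we compute its weight polynomials and discuss resolutions.

\section{Cluster algebras}\label{sec:cluster}

\subsection{Seeds and upper bounds}

We use the conventions of \cite[Section 4]{LS}, except that the principal part of $\tB$ may be skew-symmetrizable. Fix a seed with mutable variables $x_1,\dots,x_n$, and write its exchange relations as $x_kx_k'=P_k$. Let $F$ be the Laurent polynomial ring in the frozen variables, and put
\[
L=F[x_1^{\pm1},\dots,x_n^{\pm1}],\qquad D_k=F[x_j^{\pm1}:j\neq k],\qquad L_k=D_k[x_k,x_k'].
\]
By \cite[Lemma 4.1]{BFZ}, $L_k$ is the intersection of the Laurent rings of our seed and of its mutation at $k$. So $A\subseteq U\subseteq L_k$, and $L_k=U[x_j^{-1}:j\neq k]$. If $\tB$ has full rank, then \cite[Corollary 1.9]{BFZ} gives
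\begin{equation}\label{eq:upper}
U=L_1\cap\dots\cap L_n.
\end{equation}
It follows that, in full rank, inverting some of the $x_k$ in $U$ gives the upper cluster algebra of the seed in which those variables are frozen.

\begin{lemma}\label{lem:auto}
Let $\sigma$ be an automorphism of the $\CC$-algebra $U$ with $\sigma(F)=F$. Suppose that $\sigma$ takes the mutable variables of one cluster to those of another, up to order and up to units of $F$. Then $\sigma(A)\subseteq A$.
\end{lemma}

\begin{proof}
Index the two clusters so that $\sigma(x_j)\in F^\times z_j$, and use a bar for the objects attached to the cluster $(z_j)$. Then $\sigma(D_k)=\bar D_k$ and $\sigma(L_k)=\bar L_k$. Since $x_kL_k\cap D_k=P_kD_k$, the ratio $\sigma(P_k)/\bar P_k$ is a unit of $\bar D_k$. An exchange polynomial is not divisible by any mutable variable, so this ratio lies in $F^\times$. Hence $\sigma(x_k')\in F^\times z_k'$. The hypothesis therefore passes to adjacent clusters, and by induction to all clusters.
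\end{proof}

\subsection{Change of coefficients}

\begin{lemma}\label{lem:coeff}
Let $B$ be an $n\times n$ exchange matrix whose row lattice $\Lambda$ has $\ZZ^n/\Lambda\cong\ZZ^r$. Let $\tB_0$ and $\tB$ be extensions of $B$ of really full rank, with $r$ and $m$ frozen rows respectively. Then the cluster algebra and the upper cluster algebra of $\tB$ are obtained from those of $\tB_0$ by adjoining $m-r$ Laurent variables.
\end{lemma}

\begin{proof}
The frozen rows of $\tB$ define a surjection $\ZZ^m\to\ZZ^n/\Lambda$, which splits. The frozen rows of $\tB_0$ map to a basis of $\ZZ^n/\Lambda$. So there is an integer matrix $\left(\begin{smallmatrix}\mathrm{Id}&0\\ P&Q\end{smallmatrix}\right)$, with $Q\in\mathrm{GL}_m(\ZZ)$, which takes $\tB$ to $\tB_0$ followed by $m-r$ zero rows. By \cite[Section 5.2]{LS}, this matrix and its inverse define mutually inverse monomial changes of variables, which match the clusters up to frozen monomials.
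\end{proof}

\subsection{A criterion for singularity}

\begin{lemma}\label{lem:quadric}
Let $S$ be a $\CC$-algebra in which there is a relation
\[
z_0z_0'=uz_1z_2+u'z_3z_4.
\]
Let $\phi:S\to R$ be a homomorphism to a nonnegatively graded algebra with $R_0=\CC$. Suppose that $\phi(u),\phi(u')\in\CC^\times$, and that $\phi(z_0),\dots,\phi(z_4)$ are linearly independent elements of $R_1$. Then $S$ is not regular at the maximal ideal $\mathfrak m=\phi^{-1}(R_{>0})$.
\end{lemma}

\begin{proof}
The map $\phi$ induces a linear map $\mathfrak m/\mathfrak m^2\to R_1$, so $z_0,\dots,z_4$ are linearly independent in $\mathfrak m/\mathfrak m^2$. If $S_{\mathfrak m}$ were regular, then $S_{\mathfrak m}/(z_0)$ would be regular, and $z_1,\dots,z_4$ would be part of a regular system of parameters in it. Since $u$ and $u'$ are units, the element $uz_1z_2+u'z_3z_4$ would have a nonzero quadratic initial form there. But this element is zero modulo $z_0$.
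\end{proof}

\section{The cluster variety near a puncture}\label{sec:cylinder}

\subsection{Cylinders}

Let $(a_{ij})_{i,j\in I}$ be an indecomposable Cartan matrix of finite type and rank at least two. Its Coxeter number $h$ is at least $3$. Write $I=I_0\sqcup I_1$, with no edges of the Dynkin diagram inside either part, and read the subscript of $I_k$ modulo $2$.

We say that a seed \defn{contains the cylinder} of $(a_{ij})$ if it has distinct mutable variables
\[
x_{i,k}\qquad(k\in\ZZ/2h,\ i\in I_k)
\]
whose exchange relations have the form
\begin{equation}\label{eq:cyl}
x_{i,k}\,x_{i,k}'=u_{i,k}\,x_{i,k-2}\prod_{j\sim i}x_{j,k+1}^{-a_{ji}}
+u_{i,k}'\,x_{i,k+2}\prod_{j\sim i}x_{j,k-1}^{-a_{ji}}.
\end{equation}
Here $j\sim i$ denotes adjacency in the Dynkin diagram, and $u_{i,k},u_{i,k}'$ are monomials in the remaining variables of the seed. Quivers of this shape, and their relation to punctured disks, were studied by Inoue, Ishibashi and Oya \cite{IIO}.

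Put $c_k=\prod_{i\in I_k}s_i$ in the Weyl group. We will use the standard facts that $c_1c_2$ has order $h$, and that any product $c_{k+1}c_{k+2}\cdots c_{k+h}$ is a reduced expression for the longest element $w_0$ \cite[Chapter V, \S6, Exercise 2]{Bou}.

\begin{lemma}\label{lem:digon}
Suppose that $\Sigma$ has a puncture $p$ and at least one other marked point, and is not the once-punctured monogon or the twice-punctured sphere. Then $\Sigma$ contains a punctured digon.
\end{lemma}

\begin{proof}
Let $\Sigma'$ be obtained by forgetting $p$. If $\Sigma'$ has a triangulation without self-folded triangles, double one of its edges, place $p$ between the two copies, and join $p$ to both corners. Otherwise $\Sigma'$ is a digon, a once-punctured monogon or a twice-punctured sphere; see \cite[Section 2]{FST}. In the first case $\Sigma$ is itself a punctured digon. In the other two cases we double the arc joining the two marked points.
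\end{proof}

\begin{prop}\label{prop:FG}
Suppose that $G$ has rank at least two and that $\Sigma$ contains a punctured digon. Then some seed of $(G,\Sigma)$ contains the cylinder of the Cartan matrix of $G$.
\end{prop}

\begin{proof}
We recall the part of the construction of \cite{GS} that we need; see also \cite[Section 4]{IOS}. A word in the alphabet $I$ has a seed, obtained by amalgamating one elementary seed for each letter \cite{FG2}. Its variables are arranged in rows indexed by $I$, and the variables in row $i$ are the intervals into which the letters $i$ cut the word. To define a seed of $(G,\Sigma)$, one chooses a triangulation and, in each triangle, a corner and a reduced word for $w_0$. The triangle then carries the seed of this word, together with additional variables belonging to the side opposite the chosen corner. The first and last variables in each row belong to the two sides through that corner. The triangles are amalgamated along their common sides.

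In the two triangles at a puncture $p$ of valence two, choose the corner $p$. Reading around $p$, choose the words $c_1\cdots c_h$ and $c_{h+1}\cdots c_{2h}$. Along each of the two arcs at $p$, row $i$ is glued to row $i$. The result is the seed of the cyclic word $c_1\cdots c_{2h}$, and all of its variables are mutable.

Let $x_{i,k}$ be the interval which begins at the letter $i$ of the factor $c_k$. Its neighbors in row $i$ are $x_{i,k\pm2}$. For $j\sim i$, it contains exactly one letter $j$, so its neighbors in row $j$ are $x_{j,k\pm1}$. The exchange relation of such an interval is \eqref{eq:cyl}.
\end{proof}

Some conventions replace the Cartan matrix by its transpose. This makes no difference below, because we treat all Cartan matrices of finite type.

\subsection{The basic affine space}

Let $G$ be the simply connected group with $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$, let $N$ be a maximal unipotent subgroup, and put $R=\CC[G]^N$. This ring is a unique factorization domain. We grade it so that $R_0=\CC$ and $R_1$ is the sum of the fundamental representations. For a weight $\gamma$ in the Weyl orbit of $\omega_i$, let $p_\gamma=\Delta_{\gamma,\omega_i}\in R_1$ be the corresponding generalized minor. Having degree one, it is irreducible. Left translation by a lift of a Weyl group element $v$ takes $p_\gamma$ to a nonzero multiple of $p_{v\gamma}$.

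Put $v_k=c_1c_2\cdots c_k$, which depends only on $k$ modulo $2h$. For $i\in I_k$, define $p_{i,k}=p_{v_k\omega_i}$.

\begin{lemma}\label{lem:minors}
The elements $p_{i,k}\in R_1$ are linearly independent. For each $(i,k)$ there is a scalar $\kappa_{i,k}\in\CC^\times$ such that $p_{i,k}$ divides
\begin{equation}\label{eq:divisible}
p_{i,k-2}\prod_{j\sim i}p_{j,k+1}^{-a_{ji}}+\kappa_{i,k}\,p_{i,k+2}\prod_{j\sim i}p_{j,k-1}^{-a_{ji}}.
\end{equation}
\end{lemma}

\begin{proof}
For the first claim, it is enough to show that the weights $v_k\omega_i$ are distinct for fixed $i$. Two distinct indices of the same parity can be represented by integers $k<k'\leq k+h$. The product $v_k^{-1}v_{k'}=c_{k+1}\cdots c_{k'}$ is reduced and involves $s_i$, so it does not fix $\omega_i$.

For the second claim, write $c=c_{k+1}$. The expression $s_ics_i$ is reduced, since the root $s_ic\,\alpha_i$ has a positive coefficient at each neighbor of $i$. Extend it to a reduced word for $w_0$. By \cite[Theorem 2.10]{BFZ}, this word gives a seed whose upper cluster algebra is the coordinate ring of the double Bruhat cell $G^{w_0,e}$. This cell is the open subset of $G/N$ on which all the $p_{\omega_j}$ and $p_{w_0\omega_j}$ are nonzero. The minor $p_{s_i\omega_i}$ is a mutable variable of the seed, with exchange polynomial
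\[
p_{\omega_i}\prod_{j\sim i}p_{s_is_j\omega_j}^{-a_{ji}}+p_{s_ics_i\omega_i}\prod_{j\sim i}p_{\omega_j}^{-a_{ji}}.
\]
So $p_{s_i\omega_i}$ divides this polynomial after the frozen minors are inverted. It is prime and is not proportional to a frozen minor, so it divides the polynomial in $R$.

Now translate by $v=v_ks_i$. For $j\sim i$, the five weights
\[
\omega_i,\qquad s_i\omega_i,\qquad s_ics_i\omega_i,\qquad\omega_j,\qquad s_is_j\omega_j
\]
are taken to
\[
v_{k-2}\omega_i,\qquad v_k\omega_i,\qquad v_{k+2}\omega_i,\qquad v_{k-1}\omega_j,\qquad v_{k+1}\omega_j.
\]
This gives \eqref{eq:divisible}.
\end{proof}

\subsection{The singular point}\label{ssec:singular}

\begin{theorem}\label{thm:singular}
If a seed of full rank contains a cylinder, then $A$ and $U$ each have a maximal ideal at which they are not regular.
\end{theorem}

\begin{proof}
Choose a scalar $\lambda_x\in\CC^\times$ for every variable $x$ of the seed, mutable or frozen. Define a homomorphism $\phi$ from $L$ to the fraction field of $R$ by
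\[
\phi(x_{i,k})=\lambda_{x_{i,k}}\,p_{i,k},\qquad\phi(x)=\lambda_x\quad\text{for all other }x.
\]
Because $\tB$ has full rank, the monomial map $(\CC^\times)^{n+m}\to(\CC^\times)^n$ given by its columns is surjective. So we can choose the scalars in such a way that $\phi$ takes the right side of \eqref{eq:cyl} to a scalar multiple of \eqref{eq:divisible}, for all $(i,k)$ at once. Then $\phi(x_{i,k}')\in R$.

Let $f\in U$. Since $f\in L$, the denominator of $\phi(f)$ is a product of the pairwise nonassociate primes $p_{i,k}$. For a fixed $(i,k)$, the element $f$ is a polynomial in $x_{i,k}$ and $x_{i,k}'$ whose coefficients are Laurent polynomials in the other variables. Hence $p_{i,k}$ does not occur in the denominator of $\phi(f)$. We conclude that $\phi(U)\subseteq R$.

Every connected Dynkin diagram of rank at least two has an end node $i$ whose neighbor $j$ satisfies $a_{ji}=-1$. For this node, \eqref{eq:cyl} reads
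\[
x_{i,k}\,x_{i,k}'=u_{i,k}\,x_{i,k-2}\,x_{j,k+1}+u_{i,k}'\,x_{i,k+2}\,x_{j,k-1}.
\]
The five variables of the cylinder which occur here are distinct, because $h\geq3$. Their images are linearly independent by Lemma~\ref{lem:minors}, and the images of $u_{i,k}$ and $u_{i,k}'$ are nonzero constants. Lemma~\ref{lem:quadric} now applies to both $S=A$ and $S=U$.
\end{proof}

The first theorem of the introduction follows from Theorem~\ref{thm:singular}, Proposition~\ref{prop:FG} and \cite[Theorem 7.7]{Mul}. The Louise property does not depend on the frozen rows, so it fails for every choice of coefficients.

\section{The octahedron}\label{sec:oct}

\subsection{The seed}

The cylinder of type $A_2$ has one vertex for each $k\in\ZZ/6$, with arrows $k-2\to k$ and $k+1\to k$. This is an oriented octahedron, and it is the whole mutable quiver for $\SL_3$ on the once-punctured digon. We name its three pairs of opposite vertices $\{a,c\}$, $\{b,d\}$ and $\{e,f\}$, and choose frozen variables $y_1,\dots,y_4$ so that the exchange relations are
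\begin{equation}\label{eq:oct}
\begin{aligned}
aa'&=y_1ef+bd,&\qquad bb'&=ac+ef,&\qquad ee'&=bd+ac,\\
cc'&=y_2ef+bd,& dd'&=ac+y_3ef,& ff'&=y_4bd+ac.
\end{aligned}
\end{equation}
The frozen rows are, up to sign, the coordinate vectors of $a,c,d,f$. Together with the rows of $a$ and $b$ they span $\ZZ^6$, so this seed has really full rank. Its principal part has rank two and has a $2\times2$ minor equal to $1$, so Lemma~\ref{lem:coeff} applies with $r=4$. In this section, $A$ and $U$ denote the algebras of the seed \eqref{eq:oct}, and $\cA_\oct=\Spec A$.

\subsection{An open subset of a nilpotent orbit closure}\label{ssec:orbit}

Let $\br{\cdot}{\cdot}$ be the determinant pairing on $\CC^2$. Given vectors $v_i,w_i\in\CC^2$ for $1\leq i\leq4$, define operators $M_i$ by
\[
M_iz=z+\br{w_i}{z}v_i,\qquad\text{and put}\qquad t_i=\det M_i=1+\br{w_i}{v_i}.
\]
Let $Y$ be the reduced variety of tuples $(v_i,w_i)$ such that all $t_i$ are nonzero and $M_1M_2M_3M_4$ is a scalar, which we call $\tau$. Thus $\tau^2=t_1t_2t_3t_4$. Put
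\[
X=\Spec\CC[Y]^{\SL_2}.
\]
The ring $\cO(X)$ is generated by the $t_i^{-1}$ and the brackets of the eight vectors. This way of writing local monodromies, and the triangular substitution that follows, are familiar from the theory of multiplicative quiver varieties \cite{CBS,VdB}.

Define $u_i\in\CC^2$ by $\br{u_i}{z}=\br{w_i}{M_{i+1}\cdots M_4z}$. Telescoping gives
\[
M_iM_{i+1}\cdots M_4=1+\sum_{j\geq i}\br{u_j}{\cdot}\,v_j .
\]
So $(v,w)\mapsto(v,u)$ is an isomorphism from the locus where all $t_i\neq0$ to the locus where the four operators on the right are invertible. In the new coordinates, $M_1M_2M_3M_4$ is a scalar exactly when
\begin{equation}\label{eq:moment}
u_1v_1+u_2v_2+u_3v_3+u_4v_4=0\quad\text{in }\Sym^2\CC^2.
\end{equation}
This says that the rows of the $2\times8$ matrix $(v,u)$ span an isotropic subspace for a split quadratic form on $\CC^8$. The quotient of the locus \eqref{eq:moment} by $\SL_2$ is therefore the affine cone
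\[
Z\subset\textstyle\bigwedge^2\CC^8=\mathfrak{so}_8
\]
over the orthogonal Grassmannian $\OG(2,8)$. This cone is the closure of the minimal nilpotent orbit. It is normal, has dimension $10$, and is smooth away from $0$. The determinants of the four operators above are invariant functions which equal $1$ at the origin. We have shown the following.

\begin{lemma}\label{lem:open}
The variety $X$ is an affine open neighborhood of $0$ in $Z$.
\end{lemma}

\subsection{The cluster structure}\label{ssec:identify}

We define functions on $X$ by
\[
\begin{aligned}
a&=\br{v_1}{v_2},&\quad a'&=\br{M_1^{-1}v_4}{v_3},&\qquad d&=\br{v_1}{v_4},&\quad d'&=\br{v_3}{M_1v_2},\\
b&=\br{v_2}{v_3},& b'&=\br{M_3v_4}{v_1},& e&=\br{v_3}{v_1},& e'&=\br{v_4}{v_2},\\
c&=\br{v_3}{v_4},& c'&=\br{M_3^{-1}v_2}{v_1},& f&=\br{v_2}{M_3v_4},& f'&=\br{M_2^{-1}v_1}{v_3},
\end{aligned}
\]
and
\[
y_1=\frac{t_4}{\tau},\qquad y_2=\frac1{t_3},\qquad y_3=\frac{t_1t_4}{\tau},\qquad y_4=\frac{\tau}{t_2t_4}.
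\]
The $y_i$ generate the same multiplicative group as $t_1,\dots,t_4,\tau$. The functions $a,\dots,f$ are modeled on Penner's lambda lengths \cite{Pen,FG} for the tetrahedral triangulation of the sphere.

\begin{lemma}
These functions satisfy \eqref{eq:oct}.
\end{lemma}

\begin{proof}
We have $M_iv_i=t_iv_i$, $\br{v_i}{M_i^{\pm1}z}=\br{v_i}{z}$ and $\br{M_iz}{M_iz'}=t_i\br{z}{z'}$. Applying $M_2M_3M_4=\tau M_1^{-1}$ to $v_4$ gives
\begin{equation}\label{eq:transport}
M_1^{-1}v_4=y_1M_2M_3v_4.
\end{equation}
It follows that
\[
\br{v_2}{M_1^{-1}v_4}=y_1f,\quad\br{M_3^{-1}v_2}{v_4}=y_2f,\quad\br{M_1v_2}{v_4}=y_3f,\quad\br{M_2^{-1}v_1}{M_3v_4}=y_4d.
\]
Each relation in \eqref{eq:oct} is now the Pl\"ucker relation
$\br{z_1}{z_3}\br{z_2}{z_4}=\br{z_1}{z_2}\br{z_3}{z_4}+\br{z_1}{z_4}\br{z_2}{z_3}$
for one of the following quadruples:
\[
\begin{aligned}
a&:(v_1,v_2,v_3,M_1^{-1}v_4),&\quad b&:(v_1,v_2,v_3,M_3v_4),&\quad e&:(v_1,v_2,v_3,v_4),\\
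c&:(v_1,M_3^{-1}v_2,v_3,v_4),& d&:(v_1,M_1v_2,v_3,v_4),& f&:(M_2^{-1}v_1,v_2,v_3,M_3v_4).
\end{aligned}
\]
\end{proof}

\begin{theorem}\label{thm:identify}
The functions $a,\dots,f,y_1,\dots,y_4$ are algebraically independent, and $A=U=\cO(X)$.
\end{theorem}

\begin{proof}
\emph{Step 1: six charts.} Fix $k\in\{a,\dots,f\}$, and let $X_k\subset X$ be the locus where the other five variables are nonzero. Let $S_k\subseteq\cO(X_k)$ be generated by $a,\dots,f$, by $a',\dots,f'$, by the $y_i^{\pm1}$, and by the inverses of those five variables. We claim that $S_k=\cO(X_k)$.

Call a vector \emph{good} if it is an $S_k$-linear combination of $v_1,v_2,v_3$. Brackets of good vectors lie in $S_k$, so it suffices to show that all $v_i$ and $w_i$ are good. By Cramer's rule, a vector is good if its brackets with two good vectors lie in $S_k$ and the bracket of those two vectors is a unit of $S_k$. Each of the triples $(v_1,v_2,v_3)$ and $(v_1,v_3,v_4)$ contains a pair whose bracket is a unit. The brackets computed above then show that $v_4$, $M_3v_4$ and $M_1^{-1}v_4$ are good, using the first triple, and that $M_3^{-1}v_2$ and $M_1v_2$ are good, using the second.

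Suppose that $z$ and $M_iz$ are good and that $\br{v_i}{z}$ is a unit. Then $w_i$ is good, because
\[
\br{w_i}{z}=\br{M_iz}{z}/\br{v_i}{z}\qquad\text{and}\qquad\br{w_i}{v_i}=t_i-1.
\]
We find such a vector $z$ for each $i$.
\begin{itemize}
\item For $i=1$, take $z=v_2$ if $k\neq a$, and $z=M_1^{-1}v_4$ if $k=a$.
\item For $i=3$, take $z=v_4$ if $k\neq c$, and $z=M_3^{-1}v_2$ if $k=c$.
\item For $i=2$, take $z=M_3v_4$ if $k\neq f$, using \eqref{eq:transport}. If $k=f$, take $z=M_2^{-1}v_1$. This is good because its brackets with $v_2$ and $v_3$ are $a$ and $f'$.
\item Now $M_4=\tau(M_1M_2M_3)^{-1}$ preserves good vectors. For $i=4$, take $z=v_3$ if $k\neq c$, and $z=v_1$ if $k=c$.
\end{itemize}
This proves the claim.

The locus $abcdef\neq0$ is nonempty, as one sees by taking all $w_i=0$. By the claim, its coordinate ring is generated by $a,\dots,f,y_1,\dots,y_4$ and their inverses. Since $X$ is irreducible of dimension $10$, these ten functions are algebraically independent. So they form a seed with exchange relations \eqref{eq:oct}, and $\cO(X_k)=L_k$.

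\emph{Step 2: $U=\cO(X)$.} We follow the codimension two argument of \cite{BFZ}. The brackets $\br{v_i}{v_j}$ define a map $\pi$ from $X$ to the affine cone over $\Gr(2,4)$. When $v=(v_1,\dots,v_4)$ has rank two, \eqref{eq:moment} imposes three independent linear conditions on $u$. So, away from the vertex of the cone, $\pi$ is an open subset of a vector bundle of rank five, containing the zero section. The solutions of \eqref{eq:moment} with $v$ of rank at most one have dimension $5+6=11$. As $\SL_2$ acts freely where $(v,u)$ has rank two, $\dim\pi^{-1}(0)\leq8$.

It follows that the zero divisors of $a,b,c,d,e$ are irreducible and distinct, being the closures of the preimages of distinct Pl\"ucker divisors. On the zero section, $f$ is the sixth Pl\"ucker coordinate, so $f$ vanishes identically on none of them. Hence the complement of $\bigcup_kX_k$ has codimension at least two. By normality and \eqref{eq:upper}, we get $\cO(X)=\bigcap_kL_k=U$.

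\emph{Step 3: $A=U$.} We use two automorphisms of $X$, both of which preserve the frozen ring $F$. The first is the cyclic shift $\rho$ of the indices. It takes $(a,b,c,d,e,f)$ to $(b,c,-d,-a,e',\br{v_3}{M_4v_1})$. Applying $M_3M_4M_1=\tau M_2^{-1}$ to $v_1$ shows that $\br{v_3}{M_4v_1}=-\tau f'/t_1$. Since $e$ and $f$ are not adjacent, $(a,b,c,d,e',f')$ is a cluster. By Lemma~\ref{lem:auto}, $\rho$ preserves $A$.

The second is the map $\sigma$ which replaces $(v_3,w_3)$ by $(w_3,v_3/t_3)$; compare the change of tagging in \cite{FST}. The identity
\[
M_3z=t_3z+\br{v_3}{z}w_3
\]
shows that $\sigma$ replaces $M_3$ by $M_3/t_3$, so $\sigma$ preserves $Y$. After mutation at $e$, the vertices $b$ and $c$ are not adjacent, and their exchange polynomials are $e'+f$ and $e'+y_2f$. Our two formulas for $M_3v_4$ give
\[
b\,\br{w_3}{v_4}=e'+f,\qquad c\,y_2\br{v_2}{w_3}=e'+y_2f.
\]
On the other hand, $\sigma$ takes the cluster $(a,b,c,d,e',f)$ to $(a,\br{v_2}{w_3},\br{w_3}{v_4},d,e',y_2f)$. Up to order and units, this is its mutation at $b$ and $c$. So $\sigma$ preserves $A$ as well.

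The algebra $A$ contains all six brackets $\br{v_i}{v_j}$. Applying the conjugates of $\sigma$ by powers of $\rho$, we find that it contains $\br{v_i}{w_j}$ and $\br{w_i}{w_j}$ for $i\neq j$. It also contains $\br{w_i}{v_i}=t_i-1$ and $t_i^{-1}$. Therefore $A=\cO(X)$.
\end{proof}

\section{Point counts and weights}\label{sec:count}

\subsection{Counting points}

Define
\[
\Pi(q)=4q^5+12q^4(q-1)^2+4q^2(q-1)^4(q+1)^2+(q-1)^6(q+1)^2(q^2+1).
\]
Each summand is unchanged by $g(q)\mapsto q^{10}g(q^{-1})$. Expanding,
\[
\Pi(q)=q^{10}-4q^9+9q^8-8q^7+2q^6+4q^5+2q^4-8q^3+9q^2-4q+1.
\]

\begin{prop}\label{prop:count}
We have $P_c(X\setminus\{0\};q)=\Pi(q)-(1+q^2)^2$.
\end{prop}

\begin{proof}
We first count the points of $Y$ over $\FF_q$. Write $s=q^3-q$, which is the order of both $\SL_2(\FF_q)$ and $\mathrm{PGL}_2(\FF_q)$.

An invertible matrix $M$ arises from $2q^2-1$ pairs $(v,w)$ if $M=1$, from $q-1$ pairs if $M-1$ has rank one, and from no pairs otherwise. In each case this is the number of nonzero vectors fixed by $M$, plus $q^2$ if $M=1$. Sum over the scalar multiples of $M$. We find that the number of pairs lying over $g\in\mathrm{PGL}_2(\FF_q)$ is
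\[
q^2\delta(g)+(q-1)\chi(g),
\]
where $\delta$ is the indicator function of the identity and $\chi$ is the permutation character of $\mathbb P^1(\FF_q)$. So $\#Y(\FF_q)$ is the value at the identity of the fourth convolution power of this function.

The character $\chi$ is the sum of the trivial character and the Steinberg character, which is irreducible of degree $q$. By the orthogonality relations, its $k$-th convolution power takes the value $s^{k-1}(1+q^{2-k})$ at the identity, for $k\geq1$. Hence
\[
\#Y(\FF_q)=q^8+\sum_{k=1}^4\binom4kq^{8-2k}(q-1)^ks^{k-1}(1+q^{2-k})=q^8+s\,\Pi(q).
\]
By Katz's theorem \cite[Appendix]{HR}, this polynomial is $P_c(Y;q)$.

The fiber $Y_0$ of $Y$ over $0\in X$ consists of the solutions of \eqref{eq:moment} in which all eight vectors lie on a line. For each line, these solutions form the affine cone over a smooth split quadric in eight variables, whose polynomial is $q^7+q^4-q^3$. So
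\[
P_c(Y_0;q)=1+(q+1)(q^7+q^4-q^3-1)=q^8+s(1+q^2)^2.
\]
Finally, $Y\setminus Y_0$ is a Zariski locally trivial $\SL_2$-bundle over $X\setminus\{0\}$. Subtracting and dividing by $s$ gives the result.
\end{proof}

\subsection{The weight polynomial}\label{ssec:weights}

The degrees of the Weyl group of type $D_4$ are $2,4,4,6$, and the parabolic subgroup for $\OG(2,8)$ has type $A_1^3$. Therefore
\begin{equation}\label{eq:OG}
P(\OG(2,8);q)=(1+q^2)^2\,\frac{q^6-1}{q-1},\qquad P_c(Z\setminus\{0\};q)=(1+q^2)^2(q^6-1).
\end{equation}

\begin{theorem}\label{thm:weights}
We have $P(X;q)=P_c(X;q)=\Pi(q)-2q^2-q^4$.
\end{theorem}

\begin{proof}
The formula for $P_c$ is Proposition~\ref{prop:count}. Poincar\'e duality on the smooth ten-dimensional varieties $X\setminus\{0\}$ and $Z\setminus\{0\}$ gives
\[
P(X\setminus\{0\};q)=\Pi(q)-q^6(1+q^2)^2,\qquad P(Z\setminus\{0\};q)=(1-q^6)(1+q^2)^2.
\]
By Lemma~\ref{lem:open} and excision, $H^*(X,X\setminus\{0\})\cong H^*(Z,Z\setminus\{0\})$ as mixed Hodge structures. The cone $Z$ is contractible. The long exact sequences of the two pairs now give
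\[
P(X;q)=P(X\setminus\{0\};q)+1-P(Z\setminus\{0\};q)=\Pi(q)+1-(1+q^2)^2.\qedhere
\]
\end{proof}

Lemma~\ref{lem:open} and Theorems~\ref{thm:identify} and~\ref{thm:weights} prove the second theorem of the introduction. By Lemma~\ref{lem:coeff}, any other choice of coefficients of really full rank multiplies $P$ by a power of $1-q$. So \eqref{eq:sym} fails for all such choices, including principal coefficients.

\begin{example}\label{ex:infinite}
\normalfont
Add to the seed \eqref{eq:oct} a frozen variable $y_5$ and a mutable sink $z$, with exchange relation $zz'=1+y_5(abcdef)^\ell$. For $\ell\geq3$ the quiver has infinite mutation type. The new cluster variety $\cA$ is covered by the loci $z\neq0$ and $abcdef\neq0$.

The coordinate ring of the first locus lies between the cluster algebra and the upper cluster algebra of the seed with $z$ frozen. By Lemma~\ref{lem:coeff} and Theorem~\ref{thm:identify}, this locus is $X\times(\CC^\times)^2$. The second locus is the product of $(\CC^\times)^{10}$ with the surface $\{zz'=1+y,\ y\neq0\}$, whose weight polynomial is $1-q+q^2$ \cite[Section 7.1]{LS}. The intersection is a torus. The Mayer--Vietoris sequence gives
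\[
P(\cA;q)=(1-q)^2P(X;q)+q(1-q)^{10},
\]
which again violates \eqref{eq:sym}.
\end{example}

\subsection{Intersection cohomology and resolutions}\label{ssec:crepant}

\begin{prop}\label{prop:stringy}
The variety $X$ is not rationally smooth at $0$. The weight polynomial of its compactly supported intersection cohomology is $\Pi(q)$. Its stringy $E$-function, in the variable $q=uv$, is
\[
E_{\mathrm{st}}(X)=\Pi(q)+\frac{q^5(1+q^2)^2}{1+q+q^2+q^3+q^4}.
\]
Both expressions are unchanged by $g(q)\mapsto q^{10}g(q^{-1})$.
\end{prop}

\begin{proof}
The stalk of the intersection complex of $Z$ at its vertex is the primitive cohomology of $\OG(2,8)$. By \eqref{eq:OG}, its weight polynomial is $(1+q^2)^2$. Together with Proposition~\ref{prop:count}, this proves the first two claims.

Blowing up $0$ resolves $X$, with exceptional divisor $\OG(2,8)$. The canonical bundle of $\OG(2,8)$ is $\cO(-5)$, so the discrepancy is $4$. By definition \cite{Bat},
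\[
E_{\mathrm{st}}(X)=P_c(X\setminus\{0\};q)+P(\OG(2,8);q)\,\frac{q-1}{q^5-1}.
\]
Substituting Proposition~\ref{prop:count} and \eqref{eq:OG} gives the stated formula, from which the symmetry is visible.
\end{proof}

It remains to find the octahedron inside the other cylinders. For $m\geq3$, let $Q_m$ be the quiver on $\ZZ/2m$ with arrows $k-2\to k$ and $k+1\to k$. Thus $Q_3$ is the octahedron.

\begin{lemma}\label{lem:antiprism}
For $m\geq4$, the quiver $Q_{m-1}$ is a full subquiver of a quiver mutation equivalent to $Q_m$.
\end{lemma}

\begin{proof}
Mutation at $0$ reverses the arrows at $0$, creates an arrow $-2\to2$, and cancels the arrows $-1\to-2$, $2\to1$ and $-1\to1$. The only arrows at $\pm1$ are then $0\to1\to3$ and $-3\to-1\to0$. Mutating at $1$ and $-1$ creates $0\to3$ and $-3\to0$. Now delete the vertices $\pm1$. What remains is $Q_{m-1}$, in the inherited cyclic order.
\end{proof}

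\begin{theorem}
Suppose that a seed of really full rank contains a cylinder whose type is not $B_2$ or $G_2$. Then $\Spec U$ has an open subset isomorphic to $X\times(\CC^\times)^r$ for some $r\geq0$. This open subset is not rationally smooth and has no crepant resolution.
\end{theorem}

\begin{proof}
The Dynkin diagram has an edge with $a_{ij}=a_{ji}=-1$. Rows $i$ and $j$ of the cylinder form a copy of $Q_h$. By repeated use of Lemma~\ref{lem:antiprism}, some seed has the octahedron as a full mutable subquiver. Invert all the other mutable variables of that seed. Mutation and freezing preserve really full rank. So, by \eqref{eq:upper}, Lemma~\ref{lem:coeff} and Theorem~\ref{thm:identify}, the resulting open subset of $\Spec U$ is $X\times(\CC^\times)^r$.

By Proposition~\ref{prop:stringy}, this variety is not rationally smooth, and its stringy $E$-function $(q-1)^rE_{\mathrm{st}}(X)$ has poles at the primitive fifth roots of unity. A variety with a crepant resolution has a polynomial stringy $E$-function \cite{Bat}, so there is no such resolution.
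\end{proof}

With Proposition~\ref{prop:FG}, this proves the third theorem of the introduction.

\end{document}
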